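\documentclass{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\IDV}{I_{\mathrm{DV}}}
\newcommand{\us}{\underline s}
\newcommand{\os}{\overline s}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{hypS}{Assumption (S)}
\newtheorem*{hypT}{Assumption (T)}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
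\numberwithin{equation}{section}

\title{Large deviations for non-irreducible Markov chains\\ on general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the empirical measures of every Markov chain, on any measurable space and with any initial measure, satisfy the weak large deviation principle in the $\tau$-topology. The rate function equals the Donsker-Varadhan entropy on an explicit set of admissible measures and is infinite elsewhere. On a Polish space, the same holds in the weak topology under one local condition, which is met by all strong Feller kernels and all kernels with a locally bounded density. This extends a recent theorem of Daures and proves the formula that he conjectured for the rate function.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a measurable space $(E,\Ec)$, a stochastic kernel $p$ on $E$ and a probability measure $\beta$. We consider the Markov chain $(X_n)_{n\geq1}$ with kernel $p$ such that $X_1$ has law $\beta$, and its empirical measures
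\[
L_n=\frac1n\sum_{i=1}^n\delta_{X_i}.
\]
They take values in the set $\Pc(E)$ of probability measures on $E$, which carries the $\sigma$-algebra generated by the maps $\nu\mapsto\nu(B)$, $B\in\Ec$. The coarsest topology making these maps continuous is the \emph{$\tau$-topology}. When $E$ is Polish, we also use the weak topology, which is coarser. For measurable $\Gamma\subseteq\Pc(E)$, put
\[
\us(\Gamma)=\liminf_{n\to\infty}\frac1n\log\PP(L_n\in\Gamma),\qquad
\os(\Gamma)=\limsup_{n\to\infty}\frac1n\log\PP(L_n\in\Gamma).
\]

\begin{defi}
Choose one of the two topologies, and let $I:\Pc(E)\to[0,\infty]$ be lower semicontinuous. The full large deviation principle (LDP) with rate function $I$ is the statement that
\[
\us(\Gamma)\geq-\inf_{\Gamma^\circ}I\qquad\text{and}\qquad \os(\Gamma)\leq-\inf_{\overline\Gamma}I
\]
for every measurable $\Gamma$. In the weak LDP, the second inequality is required only when $\overline\Gamma$ is compact. The rate function is good if its level sets are compact.
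\end{defi}

The subject goes back to Donsker and Varadhan \cite{DV1,DV3}, and most of it concerns irreducible chains. For these, lower bounds free of any regularity assumption were obtained by de Acosta \cite{dA88}, Jain \cite{Jain}, and Liu and Wu \cite{LW}. Wu \cite{Wu00} proved a local form of the LDP in the $\tau$-topology for essentially irreducible processes. The monograph \cite{dA22} gives an account of this theory.

Without irreducibility, the rate function need not be convex \cite{Din}. Countable state spaces are well understood: Jiang and Wu \cite{JW} proved that the weak LDP then always holds, with a rate function equal to the Donsker-Varadhan entropy on a set of admissible measures and infinite elsewhere. Other proofs appear in \cite{RS,D25}.

The closest result for continuous state spaces is due to Daures \cite[Theorem 1.6]{D26}. He proves the weak LDP in the weak topology for chains on $\R^d$ whose kernel and initial measure have Lebesgue densities, under four further assumptions (A)--(D), recalled in Section~\ref{sec:euclid}. His proof uses subadditivity and does not give the value of the rate function. He conjectures that this value is the Donsker-Varadhan entropy at admissible measures.

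Here we show that the theorem of Jiang and Wu extends to all Markov chains. In the $\tau$-topology, the weak LDP holds with an explicit rate function $I$, and nothing is assumed about $E$, $p$ or $\beta$ (Theorem~\ref{th:tau}). We also characterize the chains for which this LDP is full with a good rate function. In the weak topology, the weak LDP can fail (Example~\ref{ex:fail}). We prove that it holds, with the same $I$, under a single condition (S) (Theorem~\ref{th:weak}). On $\R^d$, for instance, it suffices that the density be lower semicontinuous \emph{or} locally bounded, whereas \cite[Theorem 1.7]{D26} requires it to be lower semicontinuous \emph{and} bounded, together with (C) and (D). Finally, we recover \cite[Theorem 1.6]{D26} without (C) and for any initial measure, and we prove the conjecture (Corollary~\ref{co:euclid}).

Our lower bound starts, as in \cite{DV3}, from a change of measure and the ergodic theorem. When the new stationary chain is not ergodic, the usual remedy is to follow its ergodic components one after another and to join the pieces by irreducibility. In the works on reducible chains quoted above, communicating classes take over this role. A general chain has no useful classes (Example~\ref{ex:lazy}), so we argue differently. We first fix a set of short trajectories, of positive probability, that pass through all the regions we need. We then insert a long \emph{loop} at each passage. The mean ergodic theorem shows that a loop of suitably randomized length ends in a distribution that dominates its starting distribution, so that the short trajectory can be resumed.

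The remainder of this section contains the notation, the assumptions and the statements. Section~\ref{sec:RL} reduces the LDPs to estimates on the Ruelle-Lanford function. The upper estimate is proved in Section~\ref{sec:upper}. Loops are built in Section~\ref{sec:loops} and give the lower estimate in Section~\ref{sec:lower}. Sections~\ref{sec:weak}, \ref{sec:full} and~\ref{sec:classproof} treat the weak topology, the full LDP and communicating classes. The appendix contains a variational formula and three examples.

\subsection{Notation}

\subsubsection{Measures and kernels}
Subsets of $E$ and functions on $E$ are always measurable. We write $\nu(f)=\int f\,\dd\nu$, and $\|\cdot\|$ is the total variation norm. For a kernel $N$, the notations $Nf$, $\alpha N$ and $N^k$ have their usual meaning, and $\alpha\otimes N$ is the measure $\alpha(\dd x)N(x,\dd y)$. If $N$ is sub-stochastic, the map $\alpha\mapsto\alpha N$ is a contraction for $\|\cdot\|$ and preserves the relation $\ll$ between positive measures. We set
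\[
\lambda=\sum_{n\geq1}2^{-n}\beta p^{n-1},\qquad \tilde p=\sum_{k\geq1}2^{-k}p^k.
\]
For all $k\geq1$ and $x\in E$,
\begin{equation}\label{eq:excessive}
\lambda p^k\ll\lambda,\qquad (\tilde pp^k)(x,\cdot)=(p^k\tilde p)(x,\cdot)\ll\tilde p(x,\cdot).
\end{equation}
The maximum norm of $\R^\ell$ is written $|\cdot|$. A base of $\tau$-neighborhoods of $\mu$ is formed by the sets
\[
V(\mu,f,\epsilon)=\{\nu\in\Pc(E):|\nu(f)-\mu(f)|<\epsilon\},\qquad f:E\to[-1,1]^\ell,\quad \ell\geq1,\quad\epsilon>0.
\]

\subsubsection{Tilts and entropy}
The Donsker-Varadhan entropy is the convex function
\begin{equation}\label{eq:DV}
\IDV(\mu)=\sup_{g\text{ bounded}}\mu(g-\log pe^g).
\end{equation}
A \emph{tilt} of $p$ is a stochastic kernel of the form $q(x,\dd y)=r(x,y)p(x,\dd y)$, with $r:E^2\to[0,\infty)$ measurable. Its cost at $\mu$ is
\[
H(\mu,q)=\int\log r\,\dd(\mu\otimes q)=\int r\log r\,\dd(\mu\otimes p)\in[0,\infty].
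\]
Since $r\log r\geq-1/e$, a finite cost implies $\log r\in L^1(\mu\otimes q)$. We use the classical formula
\begin{equation}\label{eq:dual}
\IDV(\mu)=\inf\{H(\mu,q): q\text{ is a tilt of }p,\ \mu q=\mu\},
\end{equation}
in which the infimum is attained when it is finite. Lemma~\ref{lem:dual} proves it in our generality.

\subsubsection{Communicating classes}
Classes play no part in the proofs of Theorems~\ref{th:tau} and~\ref{th:weak}. We use them only to put the rate function in a familiar form.

\begin{defi}\label{def:classes}
A system of classes is a countable, possibly empty, family $(C_j)_{j\in\Jc}$ of disjoint nonempty subsets of $E$ such that:
\begin{enumerate}
\item[(a)] for each $j$, the measures $\tilde p(x,\cdot)$, $x\in C_j$, have the same null sets and give positive mass to $C_j$;
\item[(b)] if $q$ is a tilt of $p$ and $\mu\in\Pc(E)$ satisfies $\mu q=\mu$, then $\mu\otimes q$ is carried by $\bigcup_jC_j\times C_j$.
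\end{enumerate}
\end{defi}
Given such a system, we set $C=\bigcup_jC_j$ and $\Jc_\mu=\{j:\mu(C_j)>0\}$. We write $i\leadsto j$ if $\tilde p(x,C_j)>0$ for one, hence every, $x\in C_i$. We write $\beta\leadsto j$ if $\lambda(C_j)>0$. A set $\Jc'\subseteq\Jc$ is an \emph{itinerary} if $\beta\leadsto j$ for all $j\in\Jc'$ and any two elements of $\Jc'$ are comparable for $\leadsto$.

\subsection{Assumptions}
None of the assumptions below is needed for the weak LDP in the $\tau$-topology.

\subsubsection{Regular compact sets}
Let $E$ be Polish, with its Borel $\sigma$-algebra. We call a compact set $K$ \emph{regular} if, for every $\theta\in(0,1)$, there are an open set $U\supseteq K$ and an integer $k\geq1$ such that
\begin{equation}\label{eq:regular}
p^k(x,U\setminus K)\leq\theta^k,\qquad x\in U.
\end{equation}
In words, the chain cannot linger just outside $K$.

\begin{hypS}
The space $E$ is Polish and all its compact subsets are regular.
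\end{hypS}

\begin{lem}\label{lem:S}
Let $E$ be Polish. Then {\rm(S)} holds if, for some $k\geq1$, one of the following is true:
\begin{enumerate}
\item $p^k$ is strong Feller, that is, $p^k(\cdot,B)$ is continuous for every Borel set $B$;
\item $p^k(x,\dd y)=\rho(x,y)\psi(\dd y)$ for some measure $\psi$, with $\rho(\cdot,y)$ lower semicontinuous for each $y$;
\item $p^k(x,\dd y)=\rho(x,y)\psi(\dd y)$ for some locally finite measure $\psi$, with $\rho$ locally bounded on $E^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be compact. Let $U_m$ be its open $1/m$-neighborhood for a compatible metric, and let $B_m=U_m\setminus K$, so that $B_m\downarrow\emptyset$. It suffices to show that the nonincreasing sequence $\sup_{x\in U_m}p^k(x,B_m)$ tends to $0$.

In case 1, suppose that $p^k(x_m,B_m)\geq c>0$ with $x_m\in U_m$. A subsequence of $(x_m)$ converges to some $x\in K$. For fixed $l$, we have $p^k(x_m,B_l)\geq c$ when $m\geq l$, hence $p^k(x,B_l)\geq c$. This contradicts $B_l\downarrow\emptyset$.

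In case 2, Fatou's lemma shows that $p^k(\cdot,B)$ and $p^k(\cdot,B^c)$ are lower semicontinuous. Their sum is $1$, so they are continuous and case 1 applies.

In case 3, compactness gives $l$ and $c$ such that $\psi(U_l)<\infty$ and $\rho\leq c$ on $U_l\times U_l$. For $m\geq l$, the supremum is at most $c\psi(B_m)$, which tends to $0$.
\end{proof}

\subsubsection{Time spent in vanishing sets}
\begin{hypT}
For every sequence $B_m\downarrow\emptyset$ in $\Ec$ and every $\epsilon>0$,
\[
\lim_{m\to\infty}\os(\{\nu:\nu(B_m)\geq\epsilon\})=-\infty.
\]
\end{hypT}
This replaces exponential tightness in the $\tau$-topology. Conditions of this kind are familiar from work on upper bounds and on essential spectral radii \cite{dA90,Wu00,Wu04}, and (S) is a local relative of them. We check in Section~\ref{sec:full} that (T) holds if there are an integer $k$ and a finite measure $\psi$ with $p^k(x,\cdot)\leq\psi$ for all $x$.

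\subsubsection{The Euclidean assumptions}\label{sec:euclid}
For comparison, we describe the framework of \cite{D26}. There, $E=\R^d$ and $p(x,\dd y)=\rho(x,y)\,\dd y$. Set $\rho^1=\rho$, $\rho^{k+1}(x,y)=\int\rho^k(x,z)\rho(z,y)\,\dd z$ and $\tilde\rho=\sum_k2^{-k}\rho^k$. The first assumption is the following.
\begin{enumerate}
\item[(A)] The set $\{\rho>0\}$ is open in $\R^d\times\R^d$.
\end{enumerate}
Under (A), the set $\{\tilde\rho>0\}$ is open and defines a transitive relation \cite[Lemma 1.2]{D26}. Hence $C=\{x:\tilde\rho(x,x)>0\}$ splits into countably many open sets $C_j$, two points being in the same set when $\tilde\rho(x,y)$ and $\tilde\rho(y,x)$ are both positive. We call them the \emph{open classes}. They form a system of classes by Lemma~\ref{lem:open}. The other assumptions read as follows, with (B) in the equivalent form of \cite[Proposition 1.3]{D26}.
\begin{enumerate}
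\item[(B)] Let $K\subseteq C$ be a compact set such that $\{j:K\cap C_j\neq\emptyset\}$ is an itinerary. There are $c$ and $t$ such that $\rho^k(x_1,y)\leq c\sum_{l=1}^t\rho^l(x_2,y)$ for all $k\geq1$ and all $x_1,x_2,y\in K$ whose respective classes satisfy $j_1\leadsto j$ and $j_2\leadsto j$.
\item[(C)] The set $\partial C$ is Lebesgue-null.
\item[(D)] Every $\mu$ with $\mu(C)<1$ has a weak neighborhood $V$ with $\os(V)=-\infty$.\footnote{This is restrictive. For i.i.d.\ uniform variables on $(0,1)$, we have $C=(0,1)$, and every weak neighborhood $V$ of $\delta_0$ satisfies $\PP(L_n\in V)\geq c^n$ for some $c>0$. Thus (D) fails, while (S) holds.}
\end{enumerate}
In \cite{D26}, the measure $\beta$ also has a density, which enters the assumptions. We do not require this. We denote by $\Ac_0$ the set of measures called admissible in \cite[Definition 1.5]{D26}: the absolutely continuous $\mu$ such that $\operatorname{supp}\mu\subseteq\overline C$ and $\Jc_\mu$ is an itinerary.

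\subsection{Main results}
Our notion of admissibility refers neither to classes nor to a reference measure.

\begin{defi}\label{def:adm}
A measure $\mu\in\Pc(E)$ is admissible if, for every finite family $A_1,\ldots,A_k$ of sets of positive $\mu$-measure,
\[
\PP\big((X_n)_{n\geq1}\text{ visits each of }A_1,\ldots,A_k\big)>0.
\]
Writing $\Ac$ for the set of these measures, we define
\begin{equation}\label{eq:I}
I(\mu)=\begin{cases}\IDV(\mu)&\text{if }\mu\in\Ac,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
\end{defi}
The case $k=1$ says that $\mu\ll\lambda$. If the chain is $\psi$-irreducible, every $\mu\ll\psi$ is admissible.

\begin{theo}\label{th:tau}
Let $(E,\Ec)$, $p$ and $\beta$ be arbitrary.
\begin{enumerate}
\item For every $\mu\in\Pc(E)$,
\begin{equation}\label{eq:local}
\inf_V\us(V)=\inf_V\os(V)=-I(\mu),
\end{equation}
where $V$ runs over the measurable $\tau$-neighborhoods of $\mu$. In particular, $(L_n)$ satisfies the weak LDP in the $\tau$-topology with rate function $I$.
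\item The full LDP holds in the $\tau$-topology with a good rate function if and only if {\rm(T)} holds. In that case, $I$ is good and the full LDP holds with rate function $I$.
\end{enumerate}
\end{theo}
Since $\tau$-compact sets are scarce, the main content of the first part is the identity \eqref{eq:local}. It is also what allows us to pass to the weak topology.

\begin{theo}\label{th:weak}
Assume {\rm(S)}, and let $\beta$ be arbitrary. Then \eqref{eq:local} also holds with weak neighborhoods, and $(L_n)$ satisfies the weak LDP in the weak topology with rate function $I$. In particular, this is true in each of the three cases of Lemma~\ref{lem:S}.
\end{theo}

For dominated kernels, $I$ has the same shape as on a countable space. This covers strong Feller kernels on Polish spaces, which are dominated by $\sum_m2^{-m}p(x_m,\cdot)$ for any dense sequence $(x_m)$.

\begin{theo}\label{th:classes}
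\begin{enumerate}
\item If $\Ec$ is countably generated and all the measures $p(x,\cdot)$ are absolutely continuous with respect to one $\sigma$-finite measure, then a system of classes exists.
\item Let $(C_j)$ be any system of classes. If $\mu(C)=1$ and $\Jc_\mu$ is an itinerary, then
\begin{equation}\label{eq:sum}
I(\mu)=\IDV(\mu)=\sum_{j\in\Jc_\mu}\mu(C_j)\,\IDV\big(\mu(\cdot\mid C_j)\big).
\end{equation}
For all other $\mu$, we have $I(\mu)=\infty$.
\end{enumerate}
\end{theo}

\begin{coro}\label{co:euclid}
In the framework of Section~\ref{sec:euclid}, assume {\rm(A)} and let $\beta$ be arbitrary. Then $I=\IDV$ on $\Ac_0$ and $I=\infty$ outside $\Ac_0$. If {\rm(B)} and {\rm(D)} also hold, then \eqref{eq:local} holds with weak neighborhoods, and $(L_n)$ satisfies the weak LDP in the weak topology with rate function $I$.
\end{coro}

This proves the conjecture stated after Theorem 1.7 of \cite{D26}. The three properties of the rate function listed in \cite[Theorem 1.6]{D26} follow. It is infinite outside $\Ac_0$. It is convex along segments of $\Ac_0$ because $\IDV$ is convex. It is affine along such a segment when the endpoints charge no common class: this is \eqref{eq:sum} if both endpoints are carried by $C$, and otherwise both sides of the identity are infinite at interior points.

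\section{The Ruelle-Lanford function}\label{sec:RL}

\begin{defi}
For $\mu\in\Pc(E)$, we denote by $\us_\tau(\mu)$ and $\os_\tau(\mu)$ the infima of $\us(V)$ and $\os(V)$ over the measurable $\tau$-neighborhoods $V$ of $\mu$. When $E$ is Polish, weak neighborhoods define $\us_w(\mu)$ and $\os_w(\mu)$ in the same way. Where the lower and upper quantities agree, their negative is called the Ruelle-Lanford function.
\end{defi}

The next lemma is standard; see \cite[Section 4.1.2]{DZ}.

\begin{lem}\label{lem:RL}
In either topology, if the Ruelle-Lanford function exists everywhere, then it is lower semicontinuous and the weak LDP holds with this rate function.
\end{lem}
\begin{proof}
Both topologies have a base of measurable open sets. If $V$ is such a set and $\os(V)<-c$, the function exceeds $c$ throughout $V$, which gives semicontinuity. The lower bound holds because $\Gamma$ is a neighborhood of each point of $\Gamma^\circ$. If the function exceeds $c$ on a compact set $\overline\Gamma$, finitely many measurable open sets $V$ with $\os(V)<-c$ cover $\Gamma$, so $\os(\Gamma)<-c$.
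\end{proof}

We shall prove three propositions.

\begin{prop}\label{pr:upper}
For every $\mu\in\Pc(E)$, we have $\os_\tau(\mu)\leq-I(\mu)$.
\end{prop}

\begin{prop}\label{pr:lower}
For every $\mu\in\Ac$, we have $\us_\tau(\mu)\geq-\IDV(\mu)$.
\end{prop}

\begin{prop}\label{pr:transfer}
Let $E$ be Polish and let $G$ be a Borel set whose compact subsets are all regular. If $\mu(G)=1$, then $\us_w(\mu)=\os_w(\mu)=-I(\mu)$.
\end{prop}

By Lemma~\ref{lem:RL}, the first two give part 1 of Theorem~\ref{th:tau}, and the third, with $G=E$, gives Theorem~\ref{th:weak}.

\subsection{The upper estimate and non-admissible measures}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
If $\mu\notin\Ac$, take sets $A_1,\ldots,A_k$ that violate Definition~\ref{def:adm}. Then $V=\{\nu:\nu(A_i)>0\text{ for all }i\}$ is a $\tau$-neighborhood of $\mu$, and $\PP(L_n\in V)=0$ for all $n$. Hence $\os_\tau(\mu)=-\infty$.

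It remains to show $\os_\tau(\mu)\leq-\IDV(\mu)$, for which we use the argument of \cite{DV1}. Let $g$ be bounded and $h=g-\log pe^g$. Then
\[
e^{nL_n(h)}=\frac{e^{g(X_1)}}{pe^g(X_n)}\prod_{i=2}^n\frac{e^{g(X_i)}}{pe^g(X_{i-1})}.
\]
The first factor is at most $e^{2\sup|g|}$ and the product has expectation $1$. By Markov's inequality, the neighborhood $V=\{\nu:\nu(h)>\mu(h)-\epsilon\}$ satisfies $\os(V)\leq-\mu(h)+\epsilon$. Now optimize over $g$ and $\epsilon$.
\end{proof}

\subsection{Building loops}\label{sec:loops}

In this section and the next, we fix $f:E\to[-1,1]^\ell$ and a measure $\mu$ with $a:=\IDV(\mu)<\infty$. By \eqref{eq:dual}, there is a tilt $q$ of $p$, with density $r$, such that $\mu q=\mu$ and $H(\mu,q)=a$.

Let $(Y_t)_{t\geq0}$ be the coordinate process on the path space. Let $\PP_x$ and $\QQ_x$ be the laws of the chains with kernels $p$ and $q$ started at $Y_0=x$, and put $\QQ_\alpha=\int\QQ_x\,\alpha(\dd x)$. We record the average of $f$ and the average cost in one vector,
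\[
M_t=M_t(Y_0,\ldots,Y_t)=\frac1t\sum_{i=1}^t\big(f(Y_i),\,\log r(Y_{i-1},Y_i)\big)\in\R^\ell\times\R,
\]
where $\log r$ is replaced by $0$ on $\{r=0\}$. The two components of $z\in\R^\ell\times\R$ are written $z'$ and $z''$.

\subsubsection{Two consequences of the ergodic theorems}
The stationary law $\QQ_\mu$ need not be ergodic. The following two classical facts do not require it to be.

\begin{lem}\label{lem:birkhoff}
There is a $\mu$-integrable function $\Phi:E\to\R^{\ell+1}$ such that $\mu(\Phi)=(\mu(f),a)$ and $M_t\to\Phi(Y_0)$, $\QQ_\mu$-almost surely.
\end{lem}
\begin{proof}
By Birkhoff's theorem, $M_t$ converges $\QQ_\mu$-almost surely to an integrable shift-invariant variable $Z$ with mean $(\mu(f),a)$. Let $\Phi(x)=\int Z\,\dd\QQ_x$ where this integral exists, and $\Phi(x)=0$ elsewhere. By invariance and the Markov property, $\Phi(Y_t)$ is the conditional expectation of $Z$ given $Y_0,\ldots,Y_t$. Martingale convergence gives $\int|\Phi(Y_t)-Z|\,\dd\QQ_\mu\to0$. By stationarity, this integral does not depend on $t$. Hence $Z=\Phi(Y_0)$ almost surely.
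\end{proof}

\begin{lem}\label{lem:mean}
Let $\alpha\ll\mu$ be a finite positive measure. The averages $\frac1m\sum_{t=1}^m\alpha q^t$ converge in total variation to a measure $\overline\alpha$ such that
\[
\overline\alpha q=\overline\alpha,\qquad \alpha\ll\overline\alpha\ll\mu.
\]
\end{lem}
\begin{proof}
Since $\mu q=\mu$, the kernel $q$ acts as a contraction of $L^2(\mu)$, and its adjoint satisfies $(h\mu)q=(q^*h)\mu$. If $\dd\alpha/\dd\mu\in L^2(\mu)$, von Neumann's mean ergodic theorem for $q^*$ gives convergence of the densities in $L^2(\mu)$, hence convergence in total variation. The general case follows because $L^2(\mu)$ is dense in $L^1(\mu)$ and the averaging operators contract $\|\cdot\|$. The limit is $q$-invariant and absolutely continuous with respect to $\mu$.

Let $B=\{\dd\overline\alpha/\dd\mu=0\}$. From $\overline\alpha q(B)=0$ we get $q\one_B\leq\one_B$, $\mu$-almost everywhere. Both sides have the same $\mu$-integral, so they agree $\mu$-almost everywhere. As $\alpha q^t\ll\mu$, it follows that $\alpha q^{t+1}(B)=\alpha q^t(B)$ for all $t\geq0$. Thus $\alpha(B)=\overline\alpha(B)=0$, which together with $\alpha\ll\mu$ gives $\alpha\ll\overline\alpha$.
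\end{proof}

\subsubsection{The loop kernels}
Fix $\epsilon>0$. For $z\in\R^{\ell+1}$ and $t\geq1$, define the sub-stochastic kernels
\[
P^z_t(x,B)=\PP_x(|M_t-z|<\epsilon,\ Y_t\in B),\qquad
Q^z_t(x,B)=\QQ_x(|M_t-z|<\epsilon,\ Y_t\in B).
\]
On $\sigma(Y_0,\ldots,Y_t)$, the density of $\QQ_x$ with respect to $\PP_x$ is $\prod_{i=1}^tr(Y_{i-1},Y_i)$, which equals either $0$ or $e^{tM_t''}$. Therefore
\begin{equation}\label{eq:change}
P^z_t\geq e^{-t(z''+\epsilon)}Q^z_t.
\end{equation}

\begin{lem}\label{lem:loop}
Let $\alpha\ll\mu$ be a finite positive measure carried by $\{|\Phi-z|<\epsilon\}$. Let $(T_n)$ be finite intervals of positive integers with $\min T_n\to\infty$ and $\#T_n\to\infty$. Then
\[
\Big\|\frac1{\#T_n}\sum_{t\in T_n}\alpha Q_t^z-\overline\alpha\Big\|\longrightarrow0.
\]
\end{lem}
\begin{proof}
Since $\QQ_\alpha\ll\QQ_\mu$, Lemma~\ref{lem:birkhoff} gives
\[
\|\alpha q^t-\alpha Q_t^z\|=\QQ_\alpha(|M_t-z|\geq\epsilon)\longrightarrow0\qquad(t\to\infty).
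\]
So we may replace $Q^z_t$ by $q^t$. If $T_n=\{l+1,\ldots,l+m\}$, the invariance of $\overline\alpha$ gives
\[
\Big\|\frac1m\sum_{t\in T_n}\alpha q^t-\overline\alpha\Big\|
=\Big\|\Big(\frac1m\sum_{t=1}^m\alpha q^t-\overline\alpha\Big)q^l\Big\|
\leq\Big\|\frac1m\sum_{t=1}^m\alpha q^t-\overline\alpha\Big\|.
\]
The right-hand side does not depend on $l$, and tends to $0$ by Lemma~\ref{lem:mean}.
\end{proof}

The relation $\alpha\ll\overline\alpha$ explains the word ``loop'': any continuation that is possible from $\alpha$ is still possible from $\overline\alpha$.

\subsection{The lower estimate for admissible measures}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Let $\mu\in\Ac$. We may assume that $a=\IDV(\mu)$ is finite, and we keep the notation of Section~\ref{sec:loops}. It suffices to prove that, for every $f$ and $\epsilon$,
\begin{equation}\label{eq:goal}
\us\big(V(\mu,f,3\epsilon)\big)\geq-a-2\epsilon.
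\end{equation}
Indeed, any $\tau$-neighborhood of $\mu$ contains $V(\mu,f,3\epsilon)$ for some $f$ and all small $\epsilon$.

\emph{Step 1: the short trajectories.}
The mean of an integrable random vector lies in the closed convex hull of the support of its law. Hence there are distinct points $z_1,\ldots,z_k$ in the support of $\mu\circ\Phi^{-1}$, and weights $w_i>0$ with sum $1$, such that
\begin{equation}\label{eq:bary}
\Big|\sum_{i=1}^kw_iz_i-(\mu(f),a)\Big|<\epsilon.
\end{equation}
By admissibility, $\mu\ll\lambda$. Let $S=\{\dd\mu/\dd\lambda>0\}$. Then $\mu(S)=1$, and any measure $\alpha\ll\lambda$ carried by $S$ satisfies $\alpha\ll\mu$. Choose $\epsilon'\in(0,\epsilon]$ so small that the sets
\[
A_i=\{x\in S:|\Phi(x)-z_i|<\epsilon'\},\qquad1\leq i\leq k,
\]
are disjoint. They have positive $\mu$-measure, so the chain visits all of them with positive probability. There are countably many choices for the times of these visits. After relabelling, we thus find integers $1\leq m_1<\cdots<m_k$ such that
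\begin{equation}\label{eq:skeleton}
\PP(X_{m_1}\in A_1,\ldots,X_{m_k}\in A_k)>0.
\end{equation}
Put $\alpha_1(B)=\PP(X_{m_1}\in B\cap A_1)$, and $N_i(x,B)=p^{m_i-m_{i-1}}(x,B\cap A_i)$ for $2\leq i\leq k$. Let $\gamma_i=\alpha_1N_2\cdots N_i$, with $\gamma_1=\alpha_1$. Then \eqref{eq:skeleton} reads $\gamma_k(E)>0$.

\emph{Step 2: inserting loops of infinite length.}
We define $\alpha_{i+1}=\overline\alpha_iN_{i+1}$ for $i<k$, and check by induction that
\begin{equation}\label{eq:induction}
\gamma_i\ll\alpha_i\ll\mu,\qquad\alpha_i\text{ is carried by }A_i.
\end{equation}
For $i=1$, this holds because $\alpha_1\ll\lambda$ and $A_1\subseteq S$. If it holds for $i$, Lemma~\ref{lem:mean} defines $\overline\alpha_i$ and gives $\gamma_i\ll\overline\alpha_i\ll\mu\ll\lambda$. Applying $N_{i+1}$ and using \eqref{eq:excessive}, we obtain $\gamma_{i+1}\ll\alpha_{i+1}\ll\lambda$. Since $\alpha_{i+1}$ is carried by $A_{i+1}\subseteq S$, we also have $\alpha_{i+1}\ll\mu$. This proves \eqref{eq:induction}. In particular $\gamma_k\ll\overline\alpha_k$, so
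\[
c:=\overline\alpha_k(E)>0.
\]

\emph{Step 3: inserting loops of finite length.}
Let
\[
T_{i,n}=\{\lfloor w_in\rfloor+1,\ldots,\lfloor w_in\rfloor+\lfloor\sqrt n\rfloor\},\qquad
R_{i,n}=\frac1{\#T_{i,n}}\sum_{t\in T_{i,n}}Q_t^{z_i}.
\]
By \eqref{eq:induction} and Lemma~\ref{lem:loop}, $\alpha_iR_{i,n}\to\overline\alpha_i$ in total variation. The kernels $R_{i,n}$ are contractions, so the same limit holds if $\alpha_i$ is replaced by a sequence converging to $\alpha_i$. Induction on $i$ then gives
\[
\alpha_1R_{1,n}N_2R_{2,n}\cdots N_kR_{k,n}\longrightarrow\overline\alpha_k
\]
in total variation. The left-hand side is an average over $T_{1,n}\times\cdots\times T_{k,n}$. For every large $n$, we can therefore choose $t_i=t_i(n)\in T_{i,n}$ such that
\begin{equation}\label{eq:mass}
\big(\alpha_1Q^{z_1}_{t_1}N_2Q^{z_2}_{t_2}\cdots N_kQ^{z_k}_{t_k}\big)(E)\geq c/2.
\end{equation}

\emph{Step 4: back to the original chain.}
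Let $u_i=m_i+t_1+\cdots+t_{i-1}$, and consider the event
\[
\Omega_n=\bigcap_{i=1}^k\big\{X_{u_i}\in A_i,\ |M_{t_i}(X_{u_i},\ldots,X_{u_i+t_i})-z_i|<\epsilon\big\}.
\]
Since $u_{i+1}-(u_i+t_i)=m_{i+1}-m_i$, the Markov property, \eqref{eq:change} and \eqref{eq:mass} give
\[
\PP(\Omega_n)=\big(\alpha_1P^{z_1}_{t_1}N_2\cdots N_kP^{z_k}_{t_k}\big)(E)\geq\frac c2\exp\Big(-\sum_{i=1}^kt_i(z_i''+\epsilon)\Big).
\]
We have $t_i=w_in+O(\sqrt n)$. By \eqref{eq:bary}, it follows that $\liminf_n\frac1n\log\PP(\Omega_n)\geq-a-2\epsilon$.

The blocks $\{u_i+1,\ldots,u_i+t_i\}$ are disjoint, and their union differs from $\{1,\ldots,n\}$ by $O(\sqrt n)$ indices. As $f$ is bounded, on $\Omega_n$ we have
\[
\Big|L_n(f)-\sum_{i=1}^kw_iz_i'\Big|\leq\epsilon+O(n^{-1/2}),
\]
with a deterministic error term. By \eqref{eq:bary}, $\Omega_n\subseteq\{L_n\in V(\mu,f,3\epsilon)\}$ for large $n$. This proves \eqref{eq:goal}.
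\end{proof}

\subsection{The Ruelle-Lanford function in the weak topology}\label{sec:weak}

We start with a counting estimate, valid on any measurable space.

\begin{lem}\label{lem:count}
Let $U,B\subseteq E$, $k\geq1$ and $\theta\in(0,1)$ be such that $p^k(x,B)\leq\theta^k$ for all $x\in U$. Then, for every $\eta>0$,
\[
\os\big(\{\nu:\nu(B)\geq\nu(U^c)+\eta\}\big)\leq\log2+\eta\log\theta.
\]
\end{lem}
\begin{proof}
Call $i\in\{k+1,\ldots,n\}$ \emph{marked} if $X_{i-k}\in U$ and $X_i\in B$. There are at least $nL_n(B)-nL_n(U^c)-k$ marked indices. So, if $L_n(B)\geq L_n(U^c)+\eta$, some residue class modulo $k$ contains at least $\eta n/k-1$ of them.

Let $D$ be a fixed subset of $\{k+1,\ldots,n\}$ contained in one residue class. Apply the Markov property at the times $i-k$, $i\in D$, starting from the largest. This shows that all elements of $D$ are marked with probability at most $\theta^{k\#D}$. There are at most $2^n$ sets $D$, so
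\[
\PP\big(L_n(B)\geq L_n(U^c)+\eta\big)\leq2^n\theta^{\eta n-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:transfer}]
Weak neighborhoods are $\tau$-neighborhoods, so $\us_w(\mu)\geq\us_\tau(\mu)=-I(\mu)$. By Proposition~\ref{pr:upper}, it remains to show that $\os_w(\mu)\leq\os(V)$ for every $V=V(\mu,f,\epsilon)$ with $\epsilon<1$.

Let $\eta=\epsilon/9$. By Lusin's theorem, there is a compact set $K\subseteq G$ with $\mu(K^c)<\eta$ such that the restriction of $f$ to $K$ is continuous. By Tietze's theorem, there is a continuous $g:E\to[-1,1]^\ell$ equal to $f$ on $K$. Given $\theta\in(0,1)$, choose $U$ and $k$ as in \eqref{eq:regular}. The set
\[
W=\{\nu:\nu(U^c)<\eta,\ |\nu(g)-\mu(g)|<\eta\}
\]
is weakly open and contains $\mu$. If $\nu\in W$ and $\nu(U\setminus K)<2\eta$, then $\nu(K^c)<3\eta$, and
\[
|\nu(f)-\mu(f)|\leq2\nu(K^c)+|\nu(g)-\mu(g)|+2\mu(K^c)<9\eta=\epsilon.
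\]
Hence $W\subseteq V\cup\{\nu:\nu(U\setminus K)\geq\nu(U^c)+\eta\}$. Lemma~\ref{lem:count} yields
\[
\os_w(\mu)\leq\os(W)\leq\max\big(\os(V),\ \log2+\eta\log\theta\big).
\]
We conclude by letting $\theta\to0$.
\end{proof}

\subsection{The full LDP}\label{sec:full}

Part 2 of Theorem~\ref{th:tau} follows from part 1 by a standard device, which is to embed $\Pc(E)$ in a space of finitely additive set functions; compare \cite[Section 6.2]{DZ}.

\begin{proof}[Proof of Theorem~\ref{th:tau}, part 2]
Suppose that the full LDP holds with a good rate function, and let $B_m\downarrow\emptyset$. The closed sets $F_m=\{\nu:\nu(B_m)\geq\epsilon\}$ decrease to $\emptyset$. Each level set, being compact, is disjoint from $F_m$ for large $m$. The upper bound then gives (T).

Conversely, assume (T). Let $\widehat\Pc\subseteq[0,1]^{\Ec}$ be the set of finitely additive probabilities. It is compact in the product topology, which induces the $\tau$-topology on $\Pc(E)$. For $\xi\in\widehat\Pc$, set
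\[
\widehat I(\xi)=-\inf_W\os(W\cap\Pc(E)),
\]
where $W$ runs over the open neighborhoods of $\xi$ that depend on finitely many coordinates. This function is lower semicontinuous, and equals $I$ on $\Pc(E)$ by part 1. If $\xi$ is not countably additive, there are $\epsilon>0$ and $B_m\downarrow\emptyset$ with $\xi(B_m)>\epsilon$ for all $m$. Using the neighborhoods $\{\xi':\xi'(B_m)>\epsilon\}$ and (T), we get $\widehat I(\xi)=\infty$.

The level sets of $I$ are therefore those of $\widehat I$, and they are compact. Let $\Gamma\subseteq\Pc(E)$ be measurable and $c<\inf_{\overline\Gamma}I$. Then $\widehat I>c$ on the closure of $\Gamma$ in $\widehat\Pc$. This closure is covered by finitely many sets $W$ with $\os(W\cap\Pc(E))<-c$. Hence $\os(\Gamma)<-c$, which proves the upper bound.
\end{proof}

If $p^k(x,\cdot)\leq\psi$ for all $x$, with $\psi$ finite, then (T) holds. Indeed, for any $\theta\in(0,1)$ we have $\psi(B_m)\leq\theta^k$ for large $m$, and Lemma~\ref{lem:count} applies with $U=E$ and $B=B_m$.

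\subsection{The rate function in terms of classes}\label{sec:classproof}

\subsubsection{Proof of Theorem~\ref{th:classes}}
The classes constructed below are a pointwise counterpart of the atoms of a positive operator, introduced by Schwartz \cite{Sch} and studied in \cite{DLZ}.

\begin{proof}[Proof of part 1]
We may take the dominating measure $\psi$ to be a probability measure. It also dominates every $\tilde p(x,\cdot)$. As $\Ec$ is countably generated, Doob's theorem on measurable densities (see \cite[Chapter 1]{Rev}) provides a jointly measurable $\sigma\geq0$ with $\tilde p(x,\dd y)=\sigma(x,y)\psi(\dd y)$.

Let $F_x=\{y:\sigma(x,y)>0\}$, and write $x\sim y$ if $\psi(F_x\triangle F_y)=0$. This means that $\tilde p(x,\cdot)$ and $\tilde p(y,\cdot)$ have the same null sets. By Fubini's theorem, $(x,y)\mapsto\psi(F_y\setminus F_x)$ is measurable. So the equivalence relation $\sim$ and its classes $[x]$ are measurable. Let $(C_j)$ be the family of those classes $[x]$ with $\tilde p(x,[x])>0$. Each has positive $\psi$-measure, so the family is countable. It satisfies (a) of Definition~\ref{def:classes}.

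To prove (b), let $q$ be a tilt with $\mu q=\mu$, and let $\pi=\mu\otimes q$. For each $x$, \eqref{eq:excessive} gives $\int\tilde p(y,F_x^c)\,p(x,\dd y)=0$. Thus $\psi(F_y\setminus F_x)=0$ for $p(x,\cdot)$-almost every $y$, and hence for $\pi$-almost every $(x,y)$. Since the marginals of $\pi$ are equal,
\[
\int\psi(F_x\triangle F_y)\,\pi(\dd x,\dd y)=\int\big(\psi(F_x)-\psi(F_y)\big)\,\pi(\dd x,\dd y)=0.
\]
So $x\sim y$ for $\pi$-almost every $(x,y)$. Finally, $q(x,[x])=0$ when $x\notin\bigcup_jC_j$. Therefore $\pi$ is carried by $\bigcup_jC_j\times C_j$.
\end{proof}

\begin{proof}[Proof of part 2]
If $\mu(C)<1$, then by (b) no tilt preserves $\mu$, and $\IDV(\mu)=\infty$ by \eqref{eq:dual}. If $\mu\in\Ac$, then Definition~\ref{def:adm}, applied to one class and to two classes, shows that $\Jc_\mu$ is an itinerary. This proves the last assertion.

Assume now that $\mu(C)=1$ and that $\Jc_\mu$ is an itinerary. Write $\mu_j=\mu(\cdot\mid C_j)$. From \eqref{eq:DV},
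\[
\IDV(\mu)\leq\sum_{j\in\Jc_\mu}\mu(C_j)\IDV(\mu_j).
\]
This settles \eqref{eq:sum} when $\IDV(\mu)=\infty$. Otherwise, let $q$ be optimal in \eqref{eq:dual}. By (b), $\mu_jq=\mu_j$ for every $j\in\Jc_\mu$. Hence
\[
\sum_{j\in\Jc_\mu}\mu(C_j)\IDV(\mu_j)\leq\sum_{j\in\Jc_\mu}\mu(C_j)H(\mu_j,q)=H(\mu,q)=\IDV(\mu).
\]

It remains to show that $\mu\in\Ac$. Let $A\subseteq C_j$ with $\mu(A)>0$. Since $\mu_jq(A)>0$, some $y\in C_j$ has $p(y,A)>0$. By (a), $\tilde p(y,A)>0$ for all $y\in C_j$. With \eqref{eq:excessive} and $\beta\leadsto j$, this implies
\begin{equation}\label{eq:reach}
\lambda(A)>0,\qquad\text{and}\qquad\tilde p(x,A)>0\quad\text{if }x\in C_i\text{ and }i\leadsto j.
\end{equation}
The relation $\leadsto$ is reflexive by (a) and transitive by \eqref{eq:excessive}. Given sets $A_1,\ldots,A_k$ of positive $\mu$-measure, we may therefore shrink and reorder them so that $\mu(A_i)>0$, $A_i\subseteq C_{j_i}$ and $j_1\leadsto\cdots\leadsto j_k$. By \eqref{eq:reach},
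\[
\int_{A_1}\lambda(\dd x_1)\int_{A_2}\tilde p(x_1,\dd x_2)\cdots\int_{A_k}\tilde p(x_{k-1},\dd x_k)>0.
\]
This integral is a weighted sum of the probabilities $\PP(X_{m_1}\in A_1,\ldots,X_{m_k}\in A_k)$ over $m_1<\cdots<m_k$. One of them is positive, as required.
\end{proof}

\subsubsection{Proof of Corollary~\ref{co:euclid}}

\begin{lem}\label{lem:open}
Under {\rm(A)}, the open classes form a system of classes.
\end{lem}
\begin{proof}
By transitivity, the set $\{\tilde\rho(x,\cdot)>0\}$ is the same for all $x\in C_j$, and it contains the nonempty open set $C_j$. This gives (a).

Let $q$ be a tilt with $\mu q=\mu$, and let $(Y_t)_{t\geq0}$ be the corresponding stationary chain. Almost surely, $\rho(Y_t,Y_{t+1})>0$ for all $t$. By Poincar\'e's recurrence theorem, applied to a countable base of $\R^d$, the chain almost surely returns infinitely often to every neighborhood of $Y_0$. By (A), $\{x:\rho(x,Y_1)>0\}$ is such a neighborhood, so $\rho(Y_t,Y_1)>0$ for some $t\geq3$. Thus $\rho$ is positive along the cycle $Y_1,Y_2,\ldots,Y_t,Y_1$, and $Y_1$ and $Y_2$ lie in the same open class. Since $(Y_1,Y_2)$ has law $\mu\otimes q$, this gives (b).
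\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:euclid}]
The first assertion is clear at measures with $\IDV(\mu)=\infty$. Suppose that $\IDV(\mu)<\infty$. Then $\mu=\mu q$ for some tilt $q$. So $\mu$ is absolutely continuous, and $\mu(C)=1$ by Lemma~\ref{lem:open}. Hence $\mu\in\Ac_0$ if and only if $\Jc_\mu$ is an itinerary, and the assertion follows from Theorem~\ref{th:classes}.

Now assume (B) and (D). By Lemma~\ref{lem:RL}, we only need to show that $\us_w=\os_w=-I$. Let $G$ be the union of the open classes $C_j$ with $\beta\leadsto j$. Suppose first that $\mu(G)<1$, so that $I(\mu)=\infty$ by Theorem~\ref{th:classes}. If $\mu(C)<1$, then $\os_w(\mu)=-\infty$ by (D). Otherwise $\mu$ charges a class $C_j$ that the chain almost surely never visits. The weakly open set $\{\nu:\nu(C_j)>0\}$ then shows that $\os_w(\mu)=-\infty$.

When $\mu(G)=1$, we use Proposition~\ref{pr:transfer}, so we must check that every compact $K\subseteq G$ is regular. Let $K'\subseteq G$ be a compact neighborhood of $K$. The classes are open and disjoint, so the sets $K'_j=K'\cap C_j$ are compact and only finitely many are nonempty. For any two of the corresponding indices $i,j$, there is a finite measure $\psi_{ij}$ such that
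\[
p(x,B)\leq\psi_{ij}(B),\qquad x\in K_i',\quad B\subseteq K_j'.
\]
Indeed, if $i\not\leadsto j$, we take $\psi_{ij}=0$. If $i\leadsto j$, we apply (B) to $K_i'\cup K_j'$, with $k=1$ and a fixed $x_2\in K_i'$, and take $\psi_{ij}=c\sum_{l=1}^tp^l(x_2,\cdot)$. Let $U_m$ be the open $1/m$-neighborhood of $K$. For large $m$ we have $U_m\subseteq K'$, so
\[
\sup_{x\in U_m}p(x,U_m\setminus K)\leq\sum_{i,j}\psi_{ij}(U_m\setminus K)\longrightarrow0.
\]
Hence $K$ is regular.
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\section{A variational formula}
Formula \eqref{eq:dual} goes back to \cite{DV3}; see also \cite[Chapter 13]{RS}. We include a proof by convex duality, to make clear that it needs no assumption on $E$ or $p$.

\begin{lem}\label{lem:dual}
Formula \eqref{eq:dual} holds for every $\mu\in\Pc(E)$, and the infimum is attained when it is finite.
\end{lem}
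\begin{proof}
Let $\kappa=\mu\otimes p$, let $D\subseteq L^1(\kappa)$ be the set of probability densities, and let $h(r)=\int r\log r\,\dd\kappa$ for $r\in D$. The sets $D_c=\{r\in D:h(r)\leq c\}$ are convex, uniformly integrable, and closed in norm by Fatou's lemma. By the Dunford-Pettis theorem, they are weakly compact.

Let $\mathcal M$ be the space of pairs of finite signed measures on $E$, with the weak topology induced by pairs of bounded measurable functions. The linear map $\Theta:L^1(\kappa)\to\mathcal M$ that sends $r$ to the two marginals of $r\kappa$ is weakly continuous. Define
\[
J(\xi)=\inf\{h(r):r\in D,\ \Theta r=\xi\},\qquad\xi\in\mathcal M.
\]
By compactness, the infimum is attained when it is finite, and $\{J\leq c\}=\Theta(D_c)$ is compact. So $J$ is nonnegative, convex, lower semicontinuous and not identically infinite. By the Gibbs variational principle, its convex conjugate is
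\[
J^*(f,g)=\sup_{r\in D}\Big(\int(f(x)+g(y))\,r(x,y)\,\kappa(\dd x,\dd y)-h(r)\Big)=\log\mu(e^f\,pe^g).
\]
The Fenchel-Moreau theorem gives
\[
J(\mu,\mu)=\sup_{f,g}\big(\mu(f)+\mu(g)-\log\mu(e^f\,pe^g)\big).
\]
By Jensen's inequality, $\log\mu(e^f\,pe^g)\geq\mu(f)+\mu(\log pe^g)$, with equality for $f=-\log pe^g$. Hence $J(\mu,\mu)=\IDV(\mu)$.

The density $r$ of a tilt preserving $\mu$ lies in $D$ and satisfies $\Theta r=(\mu,\mu)$. Conversely, if $r\in D$ and $\Theta r=(\mu,\mu)$, then $\int r(x,y)p(x,\dd y)=1$ for $\mu$-almost every $x$. Setting $r(x,\cdot)=1$ for the remaining $x$ gives a tilt $q$ with $\mu q=\mu$ and $H(\mu,q)=h(r)$. So $J(\mu,\mu)$ is the infimum in \eqref{eq:dual}.
\end{proof}

\section{Examples}
The first example illustrates the scope of Theorem~\ref{th:weak}. The second shows why admissibility cannot be defined through classes in general. The third shows that some assumption is needed in the weak topology, although we do not claim that (S) is necessary.

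\begin{example}[Perturbed dynamical systems]
Let $E$ be Polish. Let $F:E\to\R^d$ be Borel and locally bounded, and let $\Psi:\R^d\to E$ be Borel. Consider
\[
X_{n+1}=\Psi\big(F(X_n)+Z_{n+1}\big),
\]
where the $Z_n$ are i.i.d., independent of $X_1$, and have an arbitrary Lebesgue density. Translations act continuously on $L^1(\R^d)$. So, if $B_m\downarrow\emptyset$, the functions $u\mapsto\PP(\Psi(u+Z_2)\in B_m)$ are continuous and decrease to $0$. By Dini's theorem, they converge uniformly on bounded sets. Since $F$ is bounded near any compact set, (S) holds. The kernel is dominated by the image of the standard Gaussian measure under $\Psi$. Theorems~\ref{th:weak} and~\ref{th:classes} therefore apply for every $\beta$.

The three examples of \cite[Appendix C]{D26} have this form, with $\Psi$ the identity. In the Lotka-Volterra model given there, extinct species are coded by negative values so that the kernel keeps a Lebesgue density. We may instead take $E=[0,\infty)^d$ and let $\Psi$ be the coordinatewise positive part. Extinct species then have size zero, and the initial population may be deterministic.
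\end{example}

\begin{example}[A lazy monotone walk]\label{ex:lazy}
Let $E=\R^d$ and let $\beta$ be the standard Gaussian measure. At each step, the chain stays in place with probability $1/2$, and otherwise adds a uniform vector of $(0,1)^d$.

Let $q$ be a tilt with $\mu q=\mu$. Under $\mu\otimes q$, the first coordinate does not decrease and keeps the same law, so it does not move. Hence $q(x,\cdot)=\delta_x$ for $\mu$-almost every $x$. The identity kernel is indeed a tilt, with $r(x,y)=2\cdot\one_{\{x=y\}}$, so $\IDV\equiv\log2$. No system of classes exists: by (a) the classes would be singletons, and by (b) they would cover $\R^d$.

Admissible measures are absolutely continuous, because $\lambda$ is. When $d=1$, the converse holds. Indeed, finitely many sets of positive Lebesgue measure can be shrunk so as to lie in disjoint intervals. They can then be visited from left to right, since $\tilde p(x,\cdot)$ charges every non-null subset of $(x,\infty)$. Thus $I=\log2$ at absolutely continuous measures and $I=\infty$ elsewhere.

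When $d\geq2$, let $\mu$ be absolutely continuous and let $z$ be a Lebesgue density point of $\{\dd\mu/\dd x>0\}$. Then $\mu$ charges both $\{x_1<z_1,\ x_2>z_2\}$ and $\{x_1>z_1,\ x_2<z_2\}$, and no trajectory visits both sets. Thus $\Ac=\emptyset$ and $I\equiv\infty$.
\end{example}

\begin{example}[Failure in the weak topology]\label{ex:fail}
Choose a sequence $(b_n)_{n\geq1}$ in $\{0,2\}$ such that the proportion $v_n$ of zeros among its first $n$ terms satisfies $\liminf v_n=0$ and $\limsup v_n=1$. Let $J_n=b_n+(2^{-n-1},2^{-n})$, and let $\beta$ be uniform on $J_1$. From $x\in J_n$, the chain jumps to a uniform point of $J_{n+1}$ or to a uniform point of $(4,5)$, with probability $1/2$ each. From any other $x\in\R$, it jumps to a uniform point of $(4,5)$.

The natural density is positive exactly on the open set $(\R\times(4,5))\cup\bigcup_n(J_n\times J_{n+1})$. The only open class is $C=(4,5)$, and $\rho^k=1$ on $C\times C$. So (A), (B) and (C) hold.

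Suppose that the weak LDP holds in the weak topology with some rate function $I'$. Almost surely, $L_n((-1,1))\leq v_n$. Hence the open set $O=\{\nu:\nu((-1,1))>1/2\}$ has $\us(O)=-\infty$, and the lower bound forces $I'(\delta_0)=\infty$. By semicontinuity, $I'>1$ on some closed neighborhood $V$ of $\delta_0$. Since $L_n$ stays in the compact set $\Pc([0,5])$, the upper bound gives $\os(V)\leq-1$.

On the other hand, the event $\{X_i\in J_i\text{ for all }i\leq n\}$ has probability $2^{-(n-1)}$. Along a subsequence where $v_n\to1$, this event eventually implies $L_n\in V$. So $\os(V)\geq-\log2>-1$, a contradiction.\footnote{In this example $\os_w(\delta_0)\geq-\log2$ although $\IDV(\delta_0)=\infty$. So \cite[Proposition 2.6]{D26}, on measures that are not absolutely continuous, needs more than the existence of a density. We do not use that proposition, and Corollary~\ref{co:euclid} shows that its conclusion is valid under (A), (B) and (D).}

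Thus (S) cannot be removed from Theorem~\ref{th:weak}, nor (D) from Corollary~\ref{co:euclid}. The strong Feller property cannot be weakened to the Feller property either. The shift on $\{0,2\}^{\mathbb N}$, started at $(b_n)$, is a Feller chain on a compact space. Its empirical measures are deterministic and do not converge. The argument above, applied at any of their limit points, rules out the weak LDP.
\end{example}

\end{document}
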